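\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\def\quot#1#2{#1/\!\!/#2}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\EE{\mathbb E}
\def\cO{\mathcal O}
\def\go{\mathfrak o}
\def\gS{\mathfrak S}
\def\eps{\epsilon}
\def\phi{\varphi}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\pagestyle{plain}

\title{Jet schemes and the invariants of massless particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

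\begin{abstract}
The contact interactions of $n$ massless scalars in dimension $d$ form a ring of orthogonal invariants, which Henning, Lu, Melia and Murayama conjectured to be Cohen--Macaulay. We prove this for all $d$ and $n$, and show that the ring has rational singularities when $d\geq 3$. Our main results concern particles of arbitrary integer spin, where one must also take invariants under a unipotent group of gauge transformations. For $d\geq 3$ and $n\geq 4$ we show that the gauge invariants are generated by the momenta, the field strengths and a single Chern--Simons form. For $d\geq 5$ and $n\geq 4$ we use jet schemes to prove that this ring, and its invariants under any reductive group of symmetries, have rational singularities. We give examples showing that the theorem on generators fails for $n=3$, and that the module of interactions with fixed spins need not be Cohen--Macaulay.
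\end{abstract}

\maketitle

\section{Introduction}

Let $W=\C^d$ with its standard dot product. The momenta of $n$ massless particles are isotropic vectors $p_1,\dots,p_n\in W$ with sum zero, and the polynomial functions of the momenta form the ring
$$
A=\cO(W^n)\big/\big\langle \textstyle\sum_i p_i,\ \ p_1\cdot p_1,\dots,p_n\cdot p_n\big\rangle .
$$
The group $\Orth_d\times\gS_n$ acts on $A$. Let $K$ be the product of $\Orth_d$ or $\SO_d$ with the group that permutes identical particles. Henning, Lu, Melia and Murayama identified the \emph{kinematic ring} $A^K$ with the space of operators of degree $n$ in a scalar effective field theory, modulo the equations of motion and integration by parts. They conjectured that $A^K$ is always Cohen--Macaulay \cite[\S 5]{HLMM}. This means that a basis of operators is obtained by multiplying finitely many secondary invariants by all monomials in a set of primary invariants. The ring $A$ and its Lorentz invariants have since been studied by methods of commutative algebra in \cite{dMR} and \cite{RSS}.

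A massless particle with spin also carries a polarization vector $\eps_i$, which is defined up to multiples of $p_i$. Set
$$
B=\cO(W^{2n})\big/\big\langle \textstyle\sum_i p_i,\ \ p_i\cdot p_i,\ \ p_i\cdot\eps_i,\ \ \eps_i\cdot\eps_i\quad (1\leq i\leq n)\big\rangle,
$$
and let the additive group $H=\C^n$ act by the \emph{gauge transformations} $\eps_i\mapsto\eps_i+t_ip_i$. The interactions of symmetric tensor fields of spins $s_1,\dots,s_n$ are the Lorentz invariant elements of $B^H$ of degree $s_i$ in $\eps_i$. The part of $B^H$ with all $s_i=0$ is $A$, so $(B^H)^K$ is the kinematic ring for all spins at once. For scalars, the Cohen--Macaulay property alone comes down to a dimension count and the Hochster--Roberts theorem. With spin the problem is of a different kind. The group $H$ is not reductive, and its action is of the type used in Nagata's counterexample \cite{Na}, so even finite generation is in question. Moreover, an invariant in $B$ need not lift to an invariant polynomial on $W^{2n}$.

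Several cases have been treated before. The interactions with $n=3$ were classified by Metsaev \cite{Me}. For $d=4$, spinor variables relate the problem to a partial flag variety; see \cite{EPS}. Interactions of photons are described by local BRST cohomology \cite{BBH}, and those of four photons or four gravitons were listed in every dimension by Chowdhury et al.\ \cite{CG}. These are built from curvatures, apart from Chern--Simons and Lovelock terms. For arbitrary spins and $n\geq 4$, the closest results we know are those of Joung--Taronna \cite{JT} and Fredenhagen--Kr\"uger--Mkrtchyan \cite{FKM}. They express interactions in terms of curvatures after multiplication by a polynomial in the Mandelstam variables $p_i\cdot p_j$. This describes a localization of the ring, in which the Chern--Simons and Lovelock terms can no longer be told apart from curvature terms.

In this paper we determine the ring itself. Put
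$$
F_i=p_i\wedge\eps_i\in\textstyle\bigwedge^2W,\qquad \Omega=\eps_1\wedge F_2\wedge\dots\wedge F_n\in\bigwedge^{2n-1}W.
$$
These tensors are gauge invariant; for $\Omega$ this uses $\sum p_i=0$. Section 2 collects the facts we need about jet schemes. In Section 3, we count jets to show that an auxiliary complete intersection $Y$ has rational singularities (see Theorem \ref{thm:Y}). In Section 4, we show for $d\geq3$ and $n\geq4$ that $\Spec B^H$ is the quotient of $Y$ by the reductive group $\SL_{2n-1}\times(\SL_2)^n$. It follows that $B^H$ is generated by the components of the $p_i$, the $F_i$ and $\Omega$ (see Theorem \ref{thm:fft}), and that $(B^H)^K$ has rational singularities when $d\geq 5$ (see Theorem \ref{thm:spin}). In Section 5, we prove the conjecture of \cite{HLMM} for all $d$ and $n$, with rational singularities for $d\geq 3$ (see Theorem \ref{thm:scalar}). Fermions and fields of mixed symmetry are not treated here.

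The method of replacing a nonreductive group by a reductive one, and extending invariants across codimension two, is due to Grosshans \cite{Gr}. Extension across codimension two is combined with the theorems of Boutot and Musta\c t\u a in \cite[\S 4]{LSS}, for invariants of jet groups. The use of point counts to detect rational singularities follows Aizenbud--Avni \cite{AA}.

Our results have a direct consequence for higher spin fields. An interaction of $n\geq4$ fields of spins $s_1,\dots,s_n$ that is invariant under the linear gauge transformations contains at least $\sum s_i-\min s_i$ derivatives. If $d\leq 2n-2$, it is a polynomial in the curvatures and their derivatives (see Corollary \ref{cor:vertices}).

\section{Jet schemes and rational singularities}

All schemes are over $\C$ unless we say otherwise, and reductive groups need not be connected. For a scheme $Y$ of finite type, the points of the jet scheme $Y_m$ are the $\C[t]/t^{m+1}$-valued points of $Y$. If $Y\subset\C^N$ is defined by $r$ equations, then $Y_m\subset\C^{(m+1)N}$ is defined by $(m+1)r$ equations. A variety with rational singularities is normal and Cohen--Macaulay. We use the following theorems.

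\begin{thm}\label{thm:known}
\begin{enumerate}
\item {\rm (Musta\c t\u a \cite{Mu})} A reduced and irreducible local complete intersection has rational singularities if and only if all its jet schemes are irreducible.
\item {\rm (Boutot \cite{Bo})} If a reductive group $K$ acts on an affine variety $Y$ with rational singularities, then $\quot YK$ has rational singularities. In particular, the invariants of a $K$-module form a Cohen--Macaulay ring {\rm \cite{HR}}.
\item {\rm (Elkik \cite{El})} For a flat morphism of schemes of finite type, the points at which the fiber has rational singularities form an open set.
\end{enumerate}
\end{thm}

We check irreducibility of jet schemes over finite fields. Let $q$ be an odd prime power and let $\go=\F_q[[t]]$, with its Haar probability measure. We write $\EE$ for expected values. The constants implied by $O(\cdot)$ may depend on the order of the jets and on the sizes of the matrices involved, but never on $q$.

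\begin{lemma}\label{lem:count}
Let $Y\subset\C^N$ be defined by $f_1,\dots,f_r\in\mathbb Z[x_1,\dots,x_N]$, and assume that the $df_j$ are independent at some point of $Y$. Suppose that for each $k\geq1$, the probability that $x\in\go^N$ satisfies $f_j(x)\equiv0\bmod t^k$ for all $j$ is $q^{-rk}(1+o(1))$ as $q\to\infty$. Then $Y$ is an irreducible complete intersection of codimension $r$ with rational singularities.
\end{lemma}

\begin{proof}
Let $\delta=\dim Y_{k-1}$, and let $\nu$ be the number of components of dimension $\delta$. The reduction of $Y_{k-1}$ modulo a large prime has the same dimension and the same number of geometric components of top dimension. If $q$ runs through sufficiently divisible powers of that prime, then $Y_{k-1}$ has $(\nu+o(1))q^\delta$ points over $\F_q$ by the Lang--Weil estimate \cite{LW}. Hence $\delta=(N-r)k$ and $\nu=1$. No component has dimension less than $(N-r)k$, so $Y_{k-1}$ is irreducible. In particular $Y$ is an irreducible complete intersection, and it is reduced because it has a smooth point. Now apply Theorem \ref{thm:known}(1).
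\end{proof}

\begin{lemma}\label{lem:degen}
Let $Y\subset V'\oplus V''$ be defined by $r$ homogeneous polynomials of positive degree, and let $Y'\subset V'$ be defined by their restrictions. If $Y'$ has codimension $r$, then so does $Y$. If in addition $Y'$ has rational singularities, then so does $Y$.
\end{lemma}

\begin{proof}
Call the polynomials $f_j$, and consider the family $f_j(v',\lambda v'')=0$ over the $\lambda$-line. The fiber at $0$ is $Y'\times V''$, and all other fibers are isomorphic to $Y$. At the origin, $\lambda$ and the $r$ equations form a regular sequence. So near the origin the family is flat with fibers of codimension $r$. Under the additional hypothesis, these fibers have rational singularities there by Theorem \ref{thm:known}(3). Thus $Y$ has the stated properties at its vertex, and hence everywhere.
\end{proof}

\section{Isotropic pairs}

Let $N_d\subset W^2$ be the scheme of \emph{isotropic pairs}, defined by $u\cdot u=u\cdot v=v\cdot v=0$. The points of $N_3$ are the pairs lying on a common isotropic line, so $\dim N_3=3$. By Lemma \ref{lem:degen} and inspection of ranks $1$ and $2$, the isotropic pairs for a symmetric form of rank $\rho$ on any vector space have codimension
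\begin{equation}\label{eq:codim}
3\ \text{ if }\rho\geq3,\qquad 2\ \text{ if }\rho=1,2,\qquad 0\ \text{ if }\rho=0.
\end{equation}
We need a version of this for jets.

Fix $k\geq 1$ and let $R=\go/t^k$. Let $\psi\colon R\to\C^*$ be a nontrivial additive character of $\F_q$ applied to the coefficient of $t^{k-1}$. For $c\in R$ let $\ell(c)=\dim_{\F_q}cR$. The coefficient of $t^{k-1}$ in $cx^2$ is a quadratic form of rank $\ell(c)$ over $\F_q$, so the usual evaluation of Gauss sums gives
\begin{equation}\label{eq:gauss}
|\EE_{x\in R}\,\psi(cx^2)|=q^{-\ell(c)/2}.
\end{equation}

Let $G$ be a symmetric $d\times d$ matrix over $\go$ with elementary divisors $t^{a_1},\dots,t^{a_d}$, where $a_1\leq\dots\leq a_d<\infty$. Then $m_j(G):=a_1+\dots+a_j$ is the least order of a $j\times j$ minor of $G$. Let $\pi(G)$ be the probability that a $d\times2$ matrix $U$ over $\go$ satisfies $U^TGU\equiv0\bmod t^k$.

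\begin{lemma}\label{lem:pairs}
Let $d\geq5$.
\begin{enumerate}
\item $\pi(G)=O\big(q^{-3k+(m_2(G)+m_4(G))/2}\big)$, uniformly in $G$.
\item If $G\in\GL_d(\go)$, then $\pi(G)=q^{-3k}(1+O(q^{-1/2}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By orthogonality of characters,
$$
q^{3k}\pi(G)=\sum_S\EE_U\,\psi\big(\tr(SU^TGU)\big),
$$
where $S$ runs over the symmetric $2\times2$ matrices over $R$. Since $q$ is odd, both $S$ and $G$ can be diagonalized by congruence. Let $\sigma_1\geq\sigma_2$ be the values of $\ell$ on the diagonal entries of $S$. By \eqref{eq:gauss}, the term of $S$ has absolute value $q^{-\frac12\sum_{\alpha,j}(\sigma_\alpha-a_j)_+}$, where $x_+=\max(x,0)$.

If $S\neq0$, write $S=t^{k-\sigma_1}S'$. Then $S'$ is defined modulo $t^{\sigma_1}$, it is nonzero modulo $t$, and $\det S'\equiv0\bmod t^{\sigma_1-\sigma_2}$. The determinant is a submersion at nonzero symmetric $2\times 2$ matrices, so there are $O(q^{2\sigma_1+\sigma_2})$ such $S$. Their total contribution is $O(q^\eta)$, where
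$$
\eta=\Big(2\sigma_1-\frac12\sum_j(\sigma_1-a_j)_+\Big)+\Big(\sigma_2-\frac12\sum_j(\sigma_2-a_j)_+\Big).
$$
Keeping only $j\leq4$ in the first sum and $j\leq2$ in the second, we get $\eta\leq\frac12m_4(G)+\frac12m_2(G)$. This proves (1). If all $a_j$ vanish, then $\eta\leq-\frac12$ for $S\neq0$, while $S=0$ contributes $1$. This proves (2).
\end{proof}

Lemmas \ref{lem:count} and \ref{lem:pairs}(2) give the following classical fact.

\begin{cor}\label{cor:N}
For $d\geq5$, $N_d$ is a complete intersection of dimension $2d-3$ with rational singularities.
\end{cor}

Now let $E$ be a vector space of dimension $e=2n-1$. Define the scheme
$$
Y=\{(\phi,u_1,v_1,\dots,u_n,v_n)\in\Hom(E,W)\times E^{2n}\mid(\phi u_i,\phi v_i)\in N_d\text{ for all }i\}.
$$
It is cut out by $3n$ homogeneous quartics.

\begin{thm}\label{thm:Y}
Let $d\geq5$ and $n\geq4$. Then $Y$ is an irreducible complete intersection of codimension $3n$ with rational singularities.
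\end{thm}

\begin{proof}
A normal cone is irreducible, so by Lemma \ref{lem:degen} we may assume that $d=5$. We apply Lemma \ref{lem:count}. The differentials of the equations are independent wherever $\phi$ is surjective and each pair $\phi u_i,\phi v_i$ is independent.

Fix $k$, and let $\phi$ be a random $5\times e$ matrix over $R$. Its Smith normal form has entries $t^{b_i}$ with $0\leq b_1\leq\dots\leq b_5\leq k$. Write $b=(b_1,\dots,b_5)$ and $|b|=\sum b_i$. The probability that all entries of $\phi$ are divisible by $t^{b_1}$ is $q^{-5eb_1}$. Given a pivot of order $b_1<k$ together with its row and column, Gaussian elimination leaves a $4\times(e-1)$ matrix which is uniformly distributed among those divisible by $t^{b_1}$. Continuing in this way, with $b_0=0$, we see that the type $b$ has probability $O(q^{-\gamma(b)})$, where
\begin{equation}\label{eq:gamma}
\begin{split}
\gamma(b)&=\sum_{i=1}^5(b_i-b_{i-1})(6-i)(e+1-i)\\
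&=11b_1+9b_2+7b_3+5b_4+3b_5+2(n-4)|b|.
\end{split}
\end{equation}

Let $D$ be the diagonal matrix over $\go$ with entries $t^{b_i}$. The distribution of $\phi$ is invariant under $\GL_5(\go)$. So for given $b$, the image of $\phi$ is distributed as $gDR^5$, with $g$ uniform in $\GL_5(\go)$. For given $\phi$, the vectors $\phi u_i$ and $\phi v_i$ are independent and uniform in the image. Hence, given $b$, the equations of $Y$ hold modulo $t^k$ with probability
$$
\EE_g\,\pi(DGD)^n,\qquad G=g^Tg.
$$
By Lemma \ref{lem:pairs}(2), the type $b=0$ contributes $q^{-3nk}(1+o(1))$ to the total probability. It remains to show that every other type contributes $o(q^{-3nk})$.

Write $m_j=m_j(DGD)$. The minor of $DGD$ with rows $I$ and columns $J$ has order $\sum_{i\in I}b_i+\sum_{j\in J}b_j+\ord\det G_{IJ}$. Modulo $t$ the matrix $G$ is invertible. So its first four rows have rank $4$, and its upper left $3\times4$ block has rank at least $2$. Therefore
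\begin{equation}\label{eq:m}
m_4\leq b_1+2b_2+2b_3+2b_4+b_5,\qquad m_2\leq b_2+2b_3+b_4.
\end{equation}
In particular $m_2\leq4k$, and the upper left $2\times2$ minor gives
\begin{equation}\label{eq:y}
m_2\leq2b_1+2b_2+y,\qquad y=\min\big(4k,\ \ord(G_{11}G_{22}-G_{12}^2)\big).
\end{equation}
By \eqref{eq:m} we have $m_2+m_4\leq4|b|$. Write $\frac n2=2+\frac{n-4}2$, and use each of the two bounds for $m_2$ once. We obtain
\begin{equation}\label{eq:excess}
\tfrac n2(m_2+m_4)\leq y+4b_1+7b_2+6b_3+5b_4+2b_5+2(n-4)|b|.
\end{equation}

We claim that $\EE_g\,q^y=O(1)$. The first two columns of $g$ are uniform among the pairs that are independent modulo $t$. On independent pairs the map to $(G_{11},G_{12},G_{22})$ is smooth, and its fibers have $O(q^7)$ points over $\F_q$. Hence this triple has density $O(1)$ with respect to Haar measure on $\go^3$. By \eqref{eq:gauss} with $j$ in place of $k$, a nondegenerate ternary quadratic form vanishes modulo $t^j$ with probability at most $q^{-j}\sum_{\sigma\geq0}q^{\sigma-3\sigma/2}$. So $y\geq j$ has probability $O(q^{-j})$, and the claim follows since $y\leq4k$.

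Combining Lemma \ref{lem:pairs}(1), \eqref{eq:gamma}, \eqref{eq:excess} and the claim, the type $b$ contributes
$$
O\big(q^{-3nk-7b_1-2b_2-b_3-b_5}\big).
$$
There are finitely many types, and $b_5\geq1$ whenever $b\neq0$.
\end{proof}

\section{Gauge invariants}

We now realize $H$ as an isotropy group in a representation of a reductive group. Let $L=L_1\oplus\dots\oplus L_n$, where $L_i$ has basis $\alpha_i,\beta_i$. Set
$$
c^0=\alpha_1+\dots+\alpha_n,\qquad E=L/\C c^0,\qquad M=\Hom(L,E),
$$
and let $U^0\in M$ be the quotient map. We identify $M$ with $E^{2n}$ by $u_i=U\alpha_i$ and $v_i=U\beta_i$. The group
$$
\Gamma=\SL(E)\times\SL(L_1)\times\dots\times\SL(L_n)
$$
acts on $V=\Hom(E,W)\times M$ and preserves $Y$.

Since $\dim L=\dim E+1$, the signed maximal minors of $U$ form a vector $c(U)\in L$. It is nonzero exactly when $U$ is surjective, and then it spans $\ker U$. The map $c$ is invariant under $\SL(E)$ and equivariant under the $\SL(L_i)$. We scale it so that $c(U^0)=c^0$. Let $c_i(U)\in L_i$ be its components, and let $M'\subset M$ and $Y'\subset Y$ be the open subsets where no $c_i$ vanishes.

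\begin{lemma}\label{lem:orbit}
Restriction to the fiber over $U^0$ is an isomorphism $\cO(Y')^\Gamma\simeq B^H$.
\end{lemma}

\begin{proof}
The group $\prod\SL(L_i)$ is transitive on $\prod(L_i\setminus0)$. The stabilizer of $c^0$ consists of the maps which fix each $\alpha_i$ and send $\beta_i$ to $\beta_i+t_i\alpha_i$, so it is isomorphic to $H$. The $U$ with $c(U)=c^0$ are exactly the $gU^0$ with $g\in\SL(E)$, and $g$ is unique. Hence $M'=\Gamma U^0\simeq\Gamma/H$. Consequently $Y'\simeq\Gamma\times^HZ$, where $Z$ is the schematic fiber of $Y\to M$ over $U^0$. Setting $p_i=\phi U^0\alpha_i$ and $\eps_i=\phi U^0\beta_i$ identifies $Z$ with $\Spec B$, and $H$ acts on it by gauge transformations.
\end{proof}

Let $P=\phi U\in\Hom(L,W)$, and let $P_i$ be its restriction to $L_i$. By the first fundamental theorem for the special linear group \cite[Theorem 2.6.A]{We},
\begin{equation}\label{eq:fft}
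\cO(V)^{\SL(E)}\text{ is generated by the components of }P,\ c\text{ and }\textstyle\bigwedge^e\phi.
\end{equation}
The equations of $Y$ say that $P_i\in N_d$ for all $i$, so they lie in this ring.

\begin{lemma}\label{lem:regular}
Let $d\geq3$ and $n\geq4$. For each $i$, the $3n$ equations of $Y$ followed by the two components of $c_i$ form a regular sequence in $\cO(V)^{\SL(E)}$.
\end{lemma}

\begin{proof}
We may take $i=n$. First let $d\geq5$. Since $\cO(V)^{\SL(E)}$ is a direct summand of $\cO(V)$ as a module over itself, it is enough to prove regularity in $\cO(V)$. By Lemma \ref{lem:degen} we may assume that $d=5$. In view of Theorem \ref{thm:Y}, we must show that $\{c_n=0\}$ has codimension at least $2$ in $Y$.

The maps $\phi$ of rank $r$ have codimension $(5-r)(e-r)$, and the dot product has rank at least $2r-5$ on their image. By \eqref{eq:codim}, the subsets of $Y$ where $r=4$, $r=3$ and $r\leq2$ have codimension at least
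$$
e-4,\qquad 2(e-3)-n,\qquad 3(e-2)-3n,
$$
respectively. Each of these numbers is at least $3$.

So fix a surjective $\phi$, and split $E=W\oplus E'$ with $E'=\ker\phi$ of dimension $2n-6$. Then $U=(P,P')$, and the fiber of $Y$ over $\phi$ is $N_5^n\times\Hom(L,E')$. By \eqref{eq:codim}, the isotropic pairs in any hyperplane of $W$ have codimension $2$ in $N_5$. Hence the locus where $(P_1,\dots,P_{n-1})$ is not surjective has codimension at least $2(n-1)-4\geq2$. Away from this locus, the spaces
$$
J=\ker P,\qquad J'=J\cap(L_1\oplus\dots\oplus L_{n-1})
$$
have dimensions $2n-5$ and $2n-7$. If $c_n(U)=0$, then either $P'\colon J\to E'$ is not surjective, or $P'\colon J'\to E'$ is not injective. Both conditions have codimension $2$. This settles the case $d\geq5$.

Now let $d=3$ or $4$. The graded domain $\cO(V)^{\SL(E)}$ is Cohen--Macaulay. The group $\SL(E)$ acts freely with closed orbits where $c\neq0$, so
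$$
\dim\quot V{\SL(E)}=de+2ne-(e^2-1)=2nd+2n-d.
$$
It suffices to show that our $3n+2$ homogeneous elements vanish on a subset of codimension $3n+2$. Since $\bigwedge^e\phi=0$, \eqref{eq:fft} embeds this subset in
$$
T=\{(P,c)\in N_d^n\times L\mid Pc=0,\ c_n=0\}.
$$

We claim that the triples $(P_1,P_2,P_3)\in N_d^3$ of rank at most $d-j$ have codimension at least $j$. For $d=3$, the set $N_3^3$ is irreducible of dimension $9$, its general point has rank $3$, and the triples of rank at most $1$ have dimension $7$. For $d=4$, the set $N_4$ has two components of dimension $5$, one for each family of isotropic planes. Two of any three planes lie in the same family, and distinct planes of one family are complementary. So the general rank is $4$ on every component of $N_4^3$, which has dimension $15$. If the rank is at most $2$, then either every $P_i$ has rank at most $1$, or all three images lie in one isotropic plane. These loci have dimensions $12$ and $13$, and the first contains the triples of rank at most $1$. The case $j=d$ is trivial, and the claim follows.

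If $(P_1,P_2,P_3)$ has rank $d-j$, the fiber of $T$ over $P$ has dimension at most $2n-2-d+j$. Therefore
$$
\dim T\leq n(2d-3)+2n-2-d=\dim\quot V{\SL(E)}-(3n+2).\qedhere
$$
\end{proof}

\begin{thm}\label{thm:fft}
Let $d\geq3$ and $n\geq4$. Then $B^H\simeq\cO(Y)^\Gamma$, and this algebra is generated by the components of
$$
p_1,\dots,p_n,\qquad F_1,\dots,F_n,\qquad\Omega.
$$
\end{thm}

\begin{proof}
Let $\overline Y=\quot Y{\SL(E)}$. Since $\SL(E)$ is reductive, $\cO(\overline Y)$ is the quotient of $\cO(V)^{\SL(E)}$ by the equations of $Y$. Let $\overline Y{}'\subset\overline Y$ be the open set where no $c_i$ vanishes. By Lemma \ref{lem:regular}, $\overline Y$ has depth at least $2$ along the complement of $\overline Y{}'$, so $\cO(\overline Y)=\cO(\overline Y{}')$. The inverse image of $\overline Y{}'$ in $Y$ is $Y'$, so $\cO(\overline Y{}')=\cO(Y')^{\SL(E)}$. Taking invariants under the $\SL(L_i)$ and applying Lemma \ref{lem:orbit}, we get
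$$
\cO(Y)^\Gamma=\cO(Y')^\Gamma\simeq B^H.
$$

By reductivity and \eqref{eq:fft}, every element of $\cO(Y)^\Gamma$ comes from a polynomial in $P$, $c$ and $\bigwedge^e\phi$ that is invariant under each $\SL(L_i)$. This group acts only on the $d$ covectors that make up $P_i$ and on the vector $c_i$. By the first fundamental theorem again, its invariants are generated by the components of $\bigwedge^2P_i$ and $P_ic_i$. On the fiber over $U^0$ we have $\bigwedge^2P_i=F_i$ and $P_ic_i=p_i$. Finally, the images of $\beta_1,\alpha_2,\beta_2,\dots,\alpha_n,\beta_n$ form a basis of $E$, so $\bigwedge^e\phi=\Omega$.
\end{proof}

The group $\Orth_d\times\gS_n$ acts on $B$ and normalizes $H$, so it acts on $B^H$.

\begin{thm}\label{thm:spin}
Let $d\geq5$ and $n\geq4$, and let $K$ be a reductive subgroup of $\Orth_d\times\gS_n$. Then $B^H$ and $(B^H)^K$ are finitely generated domains with rational singularities. In particular, they are normal and Cohen--Macaulay.
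\end{thm}

\begin{proof}
Combine Theorems \ref{thm:Y} and \ref{thm:fft}, and apply Theorem \ref{thm:known}(2) first to $\Gamma$ and then to $K$.
\end{proof}

\begin{cor}\label{cor:vertices}
Let $d\geq3$ and $n\geq4$.
\begin{enumerate}
\item $(B^H)^{\Orth_d}$ is spanned by the complete contractions of products of the tensors $p_i$, $F_i$ and $\Omega$. For $\SO_d$ one also allows the volume form of $W$.
\item Let $0\neq f\in B^H$ have degree $s_i$ in $\eps_i$ and total degree $m$ in the momenta. Then $m\geq\sum s_i-\min s_i$.
\item If $d\leq2n-2$ or some $s_i$ is zero, then $f$ is a polynomial in the $p_i$ and $F_i$, and $m\geq\sum s_i$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:fft}, $B^H$ is an $\Orth_d$-equivariant quotient of the ring of polynomial functions on $W^n\oplus(\bigwedge^2W)^n\oplus\bigwedge^{2n-1}W$. So (1) follows from the first fundamental theorem for the orthogonal groups \cite{We}. A monomial in the generators of the same multidegree as $f$, with $j$ factors from $\Omega$, has $s_i-j$ factors from $F_i$. Hence $j\leq\min s_i$ and $m\geq j(n-1)+\sum(s_i-j)=\sum s_i-j$. This gives (2) and (3), since $\Omega=0$ when $d\leq2n-2$.
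\end{proof}

\begin{example}
Let $n\geq4$ and $d\geq2n-1$. The irreducible variety $Y$ contains $\Hom(E,W)\times\{0\}$. So at a general point of $Y'$, the map $\phi$ is injective with nondegenerate image. Hence $\Omega\cdot\Omega\neq0$ in $B$. This is the Lovelock interaction of $n$ gravitons. Its powers attain the bound in Corollary \ref{cor:vertices}(2), so $\Omega$ cannot be omitted from the generators.
\end{example}

\begin{example}
Theorem \ref{thm:fft} fails for $n=3$ and $d\geq4$. Here all $p_i\cdot p_j$ vanish, and the Yang--Mills vertex
$$
(\eps_1\cdot\eps_2)(\eps_3\cdot p_1)+(\eps_2\cdot\eps_3)(\eps_1\cdot p_2)+(\eps_3\cdot\eps_1)(\eps_2\cdot p_3)
$$
is a nonzero element of $B^H$. It has spins $(1,1,1)$ and degree $1$ in the momenta, whereas a monomial in $p_i$, $F_i$ and $\Omega$ with these spins has degree at least $2$.
\end{example}

\begin{example}
In Theorem \ref{thm:spin} it is essential to take all spins together. Let $d\geq n\geq4$. Then $Q=A^{\Orth_d}$ is the ring of polynomial functions on the space of symmetric matrices $(p_i\cdot p_j)$ with zero diagonal and zero row sums. The part of $B^{\Orth_d}$ with spins $(1,0,\dots,0)$ is a free $Q$-module with basis $\eps_1\cdot p_j$, $2\leq j\leq n-1$. Its gauge invariant submodule is the kernel of the map $Q^{n-2}\to Q$ given by the $n-2$ independent linear forms $p_1\cdot p_j$. By the Koszul resolution, this kernel has projective dimension $n-4$. It is torsion free, so it is not Cohen--Macaulay for $n\geq5$.
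\end{example}

\section{Scalar particles}

In this section we return to the ring $A$ and allow all values of $d$ and $n$. We regard $\Spec A$ as the zero scheme of the $n$ quadrics $p_i\cdot p_i$ in the vector space $\{\sum p_i=0\}\simeq W^{n-1}$. The quadrics are invariant, so
\begin{equation}\label{eq:A}
A^{\SO_d}=\cO(W^{n-1})^{\SO_d}/\langle p_1\cdot p_1,\dots,p_n\cdot p_n\rangle.
\end{equation}

\begin{prop}\label{prop:A}
Let $d\geq3$ and $n\geq5$. Then $\Spec A$ is a complete intersection of codimension $n$ in $W^{n-1}$ with rational singularities.
\end{prop}

\begin{proof}
By Lemma \ref{lem:degen} we may assume that $d=3$. The coordinate ring of the cone $p_i\cdot p_i=0$ is then $\C[x_i^2,x_iy_i,y_i^2]$, the ring of invariants of $\pm1$ in $\C[x_i,y_i]$. In these coordinates the condition $\sum p_i=0$ reads
$$
\sum x_i^2=\sum x_iy_i=\sum y_i^2=0.
$$
Hence $\Spec A=N_n/\{\pm1\}^n$. By Corollary \ref{cor:N} and Theorem \ref{thm:known}(2), it has rational singularities and dimension $2n-3=3(n-1)-n$.
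\end{proof}

\begin{thm}\label{thm:scalar}
Let $d,n\geq1$, and let $K$ be a subgroup of $\Orth_d\times\gS_n$ containing $\SO_d$. Then $A^K$ is Cohen--Macaulay. If $d\geq3$, it is a domain with rational singularities.
\end{thm}

\begin{proof}
The group $K/\SO_d$ is finite. Both conclusions pass to invariants of finite groups, by \cite{HE} and Theorem \ref{thm:known}(2). So we may assume that $K=\SO_d$.

Let $d\geq3$. For $n\geq5$, apply Proposition \ref{prop:A} and Theorem \ref{thm:known}(2). For $n\leq4$, we compute \eqref{eq:A} from the first and second fundamental theorems for $\SO_d$ \cite{We}. If $n\leq3$, all dot products vanish and $A^K=\C$. If $n=4$, set $s=p_1\cdot p_2$ and $s'=p_1\cdot p_3$, so that $p_2\cdot p_3=-s-s'$. Then $A^K=\C[s,s']$ for $d\geq4$. For $d=3$ there is one more generator $\delta=\det(p_1,p_2,p_3)$, with the relation $\delta^2=-2ss'(s+s')$. This is a rational double point of type $D_4$.

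If $d=1$, or if $d=2$ and $n\leq2$, then $A^K$ is finite dimensional. There remains the case $d=2$, $n\geq3$. Choose coordinates $p_i=(x_i,y_i)$ in which $p_i\cdot p_i=x_iy_i$, so that $\SO_2=\C^*$ acts with weights $1$ and $-1$. The ring $\cO(W^{n-1})^{\C^*}$ is Cohen--Macaulay of dimension $2n-3$. A point of $\Spec A^K$ other than the origin is the orbit of a pair of nonzero vectors $x,y\in\C^n$ with disjoint supports and with $\sum x_i=\sum y_i=0$. Such pairs depend on at most $n-2$ parameters, so $\dim A^K\leq n-3$. Hence the $n$ quadrics in \eqref{eq:A} form a regular sequence, and $A^K$ is Cohen--Macaulay.
\end{proof}

\begin{example}
Let $d=2$ and $n\geq4$. For each $I\subset\{1,\dots,n\}$ with $2\leq|I|\leq n-2$, the pairs with $x$ supported on $I$ and $y$ supported on its complement give a different component of $\Spec A^{\SO_2}$. So the hypothesis $d\geq3$ in the last assertion of Theorem \ref{thm:scalar} is needed.
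\end{example}

\end{document}
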